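# The Price of Anarchy of Uniform and Paving Matroid Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how inefficient pure Nash equilibria can be when all players choose bases of the same matroid. For uniform matroids, where each player selects any $r$ resources, the exact price of anarchy was known only for affine costs. We determine it for every class of cost functions that contains the constants, by showing that games with two populations are always the worst. For polynomials of degree $p$ this yields a closed formula, which equals $2.0485\ldots$ for quadratic costs and grows as $(\sqrt2-1)2^p$. For paving matroids we prove that the price of anarchy is $\Theta(3^p)$. This follows from a bound for arbitrary matroids, which also shows that in rank $r$ the base of the exponential is asymptotically $\ln r/\ln\ln r$. Finally, for paving matroids with affine costs, we narrow the known interval $[1.4766,\,2.2]$ to $[1.5014,\,1.6]$.

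*MSC2020:* Primary 91A14; secondary 05B35, 90C27.

## 1. Introduction

*Congestion games* were defined by Rosenthal [17] to describe agents who share resources whose costs increase with use. The loss caused by selfish behavior is measured by the *price of anarchy* (PoA), the worst ratio between the cost of an equilibrium and the optimal cost [15]. In nonatomic games the PoA is determined by a two-link network due to Pigou [18], and for polynomial costs of degree $p$ it is of order $p/\ln p$. In atomic games it can be as large as $p^{p(1-o(1))}$ [2]. It is natural to ask which strategy spaces keep an atomic game close to the nonatomic benchmark.

If all players choose one resource from a common set, the nonatomic bound remains valid [11]. The next case is that of *uniform matroids*, in which every player chooses $r$ resources from a common set. Already for $r=2$ the behavior is different. Take two players, two resources $a,a'$ with cost $y^p$ at load $y$, and two resources $f,f'$ with constant costs $1$ and $2^p$. The profile $(\{a,a'\},\{f,f'\})$ is an equilibrium of total cost $2^p+3$, whereas $(\{a,f\},\{a',f\})$ costs $4$. The second player cannot improve because she already uses the cheap resource $f$, and the first player has no reason to make room for her.

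The question we address is how large this effect can be, for uniform matroids and for the much wider class of *paving matroids*.

### 1.1. Our Contribution

The worst games combine two kinds of resources. Some are shared by so many players that they behave as in a nonatomic game. Others carry so few players that one more changes their cost substantially. For the upper bounds, we put a price on load and divide the excess cost of the equilibrium among the players. In a uniform matroid, the prices that leave a given player with no excess form an interval. Hence it suffices to compare two players at a time.

Our results are the following.

(a) The exact PoA of uniform matroid games for every class of costs containing the constants (Theorem 1).

(b) A closed formula for this value for polynomials of any degree (Theorem 2).

(c) An upper bound for all matroids in terms of rank and circuit size, and a corresponding construction. They give the order $\Theta(3^p)$ for paving matroids and the asymptotic growth rate in each rank (Theorems 3 and 4).

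(d) The bounds $1.5014$ and $8/5$ for paving matroids with affine costs (Theorem 5). We do not determine the exact value in this case.

### 1.2. Related Literature

The PoA of general atomic games is $5/2$ for affine costs [3, 5], and Aland et al. [2] computed it for all degrees. Matroid congestion games were studied by Ackermann et al. [1] in connection with best-response dynamics. Symmetric games of rank one obey the nonatomic bound [11, 16]. In contrast, Fokkema et al. [10] showed that symmetric games on graphic matroids reach $5/2$.

For uniform matroids with affine costs, de Jong et al. [9] placed the PoA between $1.34$ and approximately $2.15$. Later, de Jong et al. [8] found its limit $1.35188\ldots$ for many players, together with the general upper bound $1.4131$. Recently Zhao [20] proved that the limit value is an upper bound for every number of players. The case $p=1$ of Theorem 2 is therefore due to [8, 20], and our extremal games extend the affine constructions of [8, 9].

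The closest work on nonaffine costs is by Hao and Michini [14], who proved upper bounds for uniform and paving matroids. Their bound for paving matroids is of order $4^p\,p/\ln p$. We know of no matching lower bounds for either class when $p\ge2$. For affine costs on paving matroids they obtained the interval $[13/9,17/7]$. Senge [19] raised the lower bound to $16/11$, and Zhao [20] obtained $[158/107,11/5]$.

Three of our tools are familiar from other settings. Dual multipliers are standard in PoA analysis [4, 13]. The factorial decay in Section 5 resembles an argument of Czumaj and Vöcking [7] for related machines. Appendix A uses randomized geometric rounding, in the spirit of Goemans and Kleinberg [12]. For nonatomic bounds expressed through the class of costs, see [6, 18].

### 1.3. Organization of the Paper

Section 2 fixes the notation. Sections 3 and 4 treat uniform matroids with general and polynomial costs, respectively. Section 5 deals with arbitrary matroids, and Section 6 with affine costs on paving matroids. Section 7 lists open questions. Appendix A proves the upper bound of Section 6, and Appendix B collects the symbols.

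## 2. Matroid Congestion Games: Definitions and Notations

A *symmetric matroid congestion game* has $n$ players, a matroid $M$ of rank $r\ge1$ on a finite set $E$ of resources, and a nondecreasing cost function $c_e:\{1,2,\dots\}\to\mathbb R_+$ for each $e\in E$. Player $i$ chooses a base $B_i$ and pays $\sum_{e\in B_i}c_e(x_e)$, where the *load* $x_e$ is the number of players using $e$. The social cost is
$$\mathsf{SC}(x)=\sum_{e\in E}x_e\,c_e(x_e),$$
where terms with zero load vanish. We write $x(S)=\sum_{e\in S}x_e$ and $y^+=\max\{y,0\}$.

Throughout, $x$ is the load vector of a pure Nash equilibrium $(B_i)$, and $o$ is the load vector of an arbitrary profile. The PoA of a family of games is the least $\rho\in[1,\infty]$ such that $\mathsf{SC}(x)\le\rho\,\mathsf{SC}(o)$ always holds in that family.

The matroid is *$k$-paving* if every set of at most $r-k$ elements is independent. The cases $k=0$ and $k=1$ are the uniform and paving matroids. Every matroid of rank $r$ is $r$-paving.

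For $p\ge1$, let $\mathscr P_p$ be the class of polynomials of degree at most $p$ with nonnegative coefficients. Every $c\in\mathscr P_p$ satisfies
$$c(y')\le (y'/y)^p\,c(y)\qquad(1\le y\le y').\tag{1}$$

Define the *entry cost* $h_e=c_e(x_e+1)$ and, for used resources, the *current cost* $s_e=c_e(x_e)\le h_e$. A base has minimum weight if and only if no single exchange improves it. Hence the equilibrium condition reads
$$s_e\le h_f\quad\text{whenever } e\in B_i,\ f\notin B_i,\text{ and } B_i-e+f\text{ is a base}.\tag{2}$$

**Lemma 1.** *Let $(s_e),(h_e)$ be any numbers that satisfy (2) and $s_e\le h_e$. For every player $i$ and every $\theta$:*

*(a) the set $\{e\in B_i:s_e<\theta\}$ spans $\{f:h_f<\theta\}$, and the same holds with weak inequalities;*

*(b) if $M$ is $k$-paving and more than $k$ elements of $B_i$ have $s_e\ge\theta$, then $B_i$ contains every $f$ with $h_f<\theta$.*

*Proof.* If $f\in B_i$, then $s_f\le h_f$. If $f\notin B_i$, let $C$ be its fundamental circuit with respect to $B_i$. By (2), every $e\in C-f$ has $s_e\le h_f$. This gives (a). In a $k$-paving matroid, $C-f$ omits at most $k$ elements of $B_i$, which gives (b). ∎

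Let $U=\{e:o_e>x_e\}$ be the set of *underloaded* resources. For $e\in U$ we have $c_e(o_e)\ge h_e$ and $o_e\le n$. Therefore, for $\rho\ge1$ and any price $\pi$,
$$\begin{aligned}
x_es_e-\rho\,o_ec_e(o_e)&\le(x_e-\rho o_e)h_e,\\
(x_e-\rho o_e)h_e+\pi(o_e-x_e)&\le-(\rho-1)h_e\,x_e+(\pi-\rho h_e)^+(n-x_e).
\end{aligned}\tag{3}$$
The last expression assigns one amount to each player who uses $e$, and another to each player who does not.

## 3. Uniform Matroids with General Costs

Let $\mathscr C$ be a class of cost functions that contains all nonnegative constants. A *mode* is a triple $\omega=(c,x,o)$, where $c\in\mathscr C$ and $x\ge1$, $0\le o\le x$ are integers. It describes a resource whose load drops from $x$ to $o$. We associate with it the quantities
$$s=c(x),\qquad h=c(x+1),\qquad z=o/x,\qquad q=o\,c(o)/x.$$

A *configuration* consists of two modes $\omega_1,\omega_2$ and two rationals $\eta,\beta\in[0,1]$ such that
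$$s_1\le s_2\le h_1,\qquad (1-\eta)(\beta-1+z_1)=\eta(1-\beta)(1-z_2).\tag{4}$$
Its two costs are
$$\begin{aligned}
\mathsf{Eq}&=(1-\eta+\eta\beta)s_1+\eta(1-\beta)s_2,\\
\mathsf{Alt}&=\beta s_1+(1-\eta)q_1+\eta(1-\beta)q_2.
\end{aligned}$$
Let $\rho(\mathscr C)$ be the least $\rho\in[1,\infty]$ such that $\mathsf{Eq}\le\rho\,\mathsf{Alt}$ for all configurations.

For a fixed finite $\rho\ge1$, the *gain* of a mode at price $\mu$ is
$$g_\omega(\mu)=s-\rho q-\mu(1-z).$$
It is affine and nonincreasing in $\mu$. By (4), every configuration satisfies, for all real $\mu$,
$$\mathsf{Eq}-\rho\,\mathsf{Alt}=(1-\eta)G_1(\mu)+\eta\,G_2(\mu),\tag{5}$$
where
$$G_1(\mu)=\beta(\mu-\rho s_1)+g_{\omega_1}(\mu),\qquad G_2(\mu)=-\beta(\rho-1)s_1+(1-\beta)g_{\omega_2}(\mu).$$

**Theorem 1.** *The PoA of symmetric uniform matroid congestion games with costs in $\mathscr C$ equals $\rho(\mathscr C)$.*

*Proof.* *Lower bound.* Given a configuration, choose $r$ such that $\beta r$ is an integer, and $n$ such that $\eta n$ and $(1-\eta)n$ are multiples of $x_1x_2$. Create $\beta r$ resources of constant cost $s_1$ and two populations.

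- The first has $(1-\eta)n$ players, in groups of size $x_1$. Each group uses its own $r$ resources with cost function $c_1$.
- The second has $\eta n$ players, in groups of size $x_2$. Each group uses all the constant resources and its own $(1-\beta)r$ resources with cost function $c_2$.

The first population pays $s_1$ per resource, and all entry costs are at least $s_1$. The second pays at most $s_2$ per resource, and all resources that it could enter have entry cost at least $s_2$. So this is an equilibrium, of cost $nr\,\mathsf{Eq}$.

Now put load $n$ on the constant resources, and loads $o_1$ and $o_2$ on the two other kinds. These loads are at most $n$, and by (4) they sum to $nr$. To realize them, list the copies of each resource consecutively and deal them cyclically to the players. The resulting profile costs $nr\,\mathsf{Alt}$.

*Upper bound.* Assume $\rho=\rho(\mathscr C)<\infty$. Apply (5) with $\omega_1=\omega_2=\omega$, $\eta=0$, $\beta=1-z$, and $\mu=\rho s$. This gives $g_\omega(\rho s)\le0$, and so
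$$g_\omega(\mu)\le0\quad\text{for every mode }\omega\text{ and every }\mu\ge\rho s.\tag{6}$$

Consider an equilibrium. To each used resource attach the mode $\omega_e=(c_e,x_e,\min\{o_e,x_e\})$. Set $g_e=g_{\omega_e}$ if $e\notin U$, and $g_e=-(\rho-1)h_e$ if $e\in U$. In both cases $g_e\le g_{\omega_e}$. Define
$$\Phi_i(\mu)=\sum_{e\in B_i}g_e(\mu)+\sum_{e\in U\setminus B_i}(\mu-\rho h_e)^+.$$
Since $o(E)=x(E)$, the inequalities (3) give
$$\mathsf{SC}(x)-\rho\,\mathsf{SC}(o)\le\sum_i\Phi_i(\mu)\qquad\text{for all }\mu.$$

Let $u_i=\max_{e\in B_i}s_e$. By (2), $h_f\ge u_i$ for all $f\notin B_i$, so (6) gives $\Phi_i(\rho u_i)\le0$. As $\Phi_i$ is convex, $I_i=\{\mu:\Phi_i(\mu)\le0\}$ is a closed interval containing $\rho u_i$. Finitely many pairwise intersecting intervals have a common point. It therefore suffices to show that any two of the $I_i$ intersect.

Suppose that $I_i\cap I_j=\emptyset$, with $u_i<u_j$. Then some $\mu\in(\rho u_i,\rho u_j)$ has $\Phi_i(\mu)>0$ and $\Phi_j(\mu)>0$. At this price, the resources of $B_i\cap B_j$ have nonpositive gain by (6). The resources outside $B_i\cup B_j$ contribute nothing, because their entry costs are at least $u_j$.

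Let $K=|B_i\setminus B_j|=|B_j\setminus B_i|\ge1$, and let $\beta K$ be the number of underloaded resources in $B_j\setminus B_i$. Each of them has $h_e\ge u_i$. Averaging over the $K$ remaining resources of each player, we find $e_1\in B_i\setminus B_j$ and $e_2\in B_j\setminus(B_i\cup U)$ such that
$$\beta(\mu-\rho u_i)+g_{e_1}(\mu)>0,\qquad-\beta(\rho-1)u_i+(1-\beta)g_{e_2}(\mu)>0.$$
Take $\omega_1=\omega_{e_1}$ and $\omega_2=\omega_{e_2}$. Since $s_1\le u_i$, we obtain $G_1(\mu)>0$ and $G_2(\mu)>0$.

In particular $g_{\omega_2}(\mu)>0$, so $\rho s_2>\mu>\rho s_1$ by (6). Also $s_2\le u_j\le h_1$. Next, $G_1(\rho s_1)\le0<G_1(\mu)$, so the slope $\beta-1+z_1$ of $G_1$ is positive. Hence the equation in (4) has a rational solution $\eta\in(0,1]$. By (5), the resulting configuration has $\mathsf{Eq}>\rho\,\mathsf{Alt}$, a contradiction. ∎

**Remark 1.** The configurations with $\eta=0$ have ratio $s/(q+(1-z)s)$, which is the Pigou ratio of [18] at integer loads. The second population accounts for everything that is lost beyond it.

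## 4. Uniform Matroids with Polynomial Costs

For polynomials, the worst configuration gives the first population private resources.

**Theorem 2.** *For every $p\ge1$, the PoA of symmetric uniform matroid congestion games with costs in $\mathscr P_p$ equals*
$$\rho_p=\max_{1/2\le v\le1}\ \frac{1+(2^p-1)v^2}{2(1-v)+2^p\,(2v-1)^{p+1}v^{-2p}}.\tag{7}$$
*Moreover, $\rho_p/2^p\to\sqrt2-1$ as $p\to\infty$.*

The first values are as follows.

| $p$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Nonatomic PoA | 1.333 | 1.626 | 1.896 | 2.151 |
| $\rho_p$ | 1.352 | 2.049 | 3.448 | 6.269 |

*Proof.* For rational $v\in[1/2,1]$, put $z=(2v-1)/v^2$ and choose $x\ge1$ with $zx$ an integer. Take
$$\omega_1=(y^p,1,1),\qquad\omega_2=((2y/x)^p,x,zx),\qquad\eta=v,\qquad\beta=1-v.$$
This is a configuration, and $\mathsf{Eq}/\mathsf{Alt}$ is the ratio in (7). By continuity, $\rho(\mathscr P_p)\ge\rho_p$.

For the converse, let $\rho=\rho_p$. Choosing $v=4/7$ gives $\rho\ge(33+16\cdot2^p)/(42+7(7/8)^p)$, and hence
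$$\rho_1\ge\frac{27}{20},\qquad\rho_p\ge\frac{2^{p+1}}{p+2}\quad(p\ge1).\tag{8}$$
The second inequality is checked directly for $p\le3$. For $p\ge4$ it follows from $\rho\ge2^p/3$.

Let $\lambda=(p+2)/(2p+2)$. By (1), every mode has $q\ge sz^{p+1}$. Then (8) and the inequality of arithmetic and geometric means give
$$g_\omega(s/\lambda)\le\frac{s}{p+2}\Big[(p+1)(2z)-p-(2z)^{p+1}\Big]\le0.$$
Since $g_\omega$ is affine and nonincreasing with $g_\omega(0)\le s$, we get
$$g_\omega(\mu)\le(s-\lambda\mu)^+\qquad(\mu\ge0).\tag{9}$$
As $\lambda\rho\ge2^p/(p+1)\ge1$, this implies $g_\omega(\rho s)\le0$.

Now take any configuration. If $s_2=0$, then $\mathsf{Eq}=0$. Otherwise, scale the costs so that $s_2=1$, and write $s=s_1$ and $x=x_1$. By (1) and (4),
$$s\ge\big(x/(x+1)\big)^p\ge2^{-p}.$$

*Case 1: $z_1=1$.* Put $w=\eta(1-\beta)$, $z=z_2$, and $v=(\eta+1-\beta)/2$. Then $w\le v^2$, and (4) says that $wz=\eta-\beta=2v-1$. We have
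$$\mathsf{Eq}-\rho\,\mathsf{Alt}\le s(1-w)+w-\rho\big[s(1-wz)+wz^{p+1}\big].$$
The coefficient of $s$ is nonpositive, so we may replace $s$ by $2^{-p}$. Using $w\le v^2$ and $wz^{p+1}\ge(2v-1)^{p+1}v^{-2p}$, we see from (7) that the right side is nonpositive.

*Case 2: $z_1<1$.* If $\eta=1$, then (4) gives $\mathsf{Eq}=\mathsf{Alt}$. Otherwise (4) gives $\beta\ge1-z_1\ge1/x$. By (5), it suffices to find a price at which $G_1$ and $G_2$ are both nonpositive.

First try $\mu=\rho s$. Then $G_1\le0$. By (9) and $1-\beta\le(x-1)\beta$, we also have $G_2\le0$ provided that
$$(x-1)(1-\lambda\rho s)\le(\rho-1)s.\tag{10}$$
This is clear for $x=1$. Let $x\ge2$ and $p\ge2$, and put $a=2x/(x+1)\ge4/3$. By (8), $\rho\ge2$ and
$$\lambda\rho s\ge\frac{a^p}{p+1}\ge\frac{a^2}{3},\qquad(\rho-1)s\ge\frac{a^p}{p+2}\ge\frac{a^2}{4}.$$
So (10) follows from $(x-1)(1-a^2/3)\le a^2/4$. This is equivalent to $x(x-1)(x-3)+3\ge0$, which holds for all integers $x\ge2$.

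It remains to treat $p=1$ and $x\ge2$. Here $s\ge2/3$, so $a:=\rho s\ge9/10$ and $(\rho-1)s\ge7/30$. Put $\gamma=1-\beta$ and $\mu=2a\gamma+1/6$. Since $g_{\omega_1}(\mu)\le s-\mu+\mu^2/(4a)$,
$$G_1(\mu)\le s-a(1-\gamma+\gamma^2)+\frac1{144a}\le-s\Big(\frac{3\rho}4-1\Big)+\frac1{144a}\le-\frac1{120}+\frac1{129}<0.$$
By (9),
$$G_2(\mu)\le-\frac7{30}(1-\gamma)+\gamma\Big(\frac78-\frac{27}{20}\gamma\Big)^+\le0,$$
because $\frac{27}{20}\gamma^2-\frac{133}{120}\gamma+\frac7{30}$ has negative discriminant. Thus $\rho(\mathscr P_p)=\rho_p$, and Theorem 1 applies.

Finally, the denominator in (7) equals $2(1-v)+(2v-1)(2z)^p$, where $z=(2v-1)/v^2$ increases with $v$ and equals $1/2$ at $v_0=2-\sqrt2$. For $v<v_0$, the ratio divided by $2^p$ tends to $v^2/(2-2v)$. For small $\varepsilon>0$, it tends to zero uniformly on $[v_0+\varepsilon,1]$, and it is at most $(2^{-p}+v^2)/(2-2v)$ elsewhere. Hence the limit is $v_0^2/(2-2v_0)=\sqrt2-1$. ∎

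## 5. The Effect of Rank and Circuit Size

We now allow arbitrary matroids. The proof of the next bound compares the two profiles one cost threshold at a time.

**Theorem 3.** *Let $M$ be a $k$-paving matroid of rank $r$, and let $b\ge2$ be an integer with $b!>\min\{r-1,2k\}$. Then the PoA of symmetric games on $M$ with costs in $\mathscr P_p$ is at most $(b+2)\,b^p$.*

*Proof.* Fix $\theta>0$. Call a resource *cheap* if $o_e\ge1$ and $c_e(o_e)<\theta$, and let $W$ be the total load of $o$ on the other resources. For $j\ge1$, define
$$E_j=\{e:h_e\ge j^p\theta\},\qquad r_j=r-\operatorname{rk}(E\setminus E_j),\qquad N_j=\sum_{e:\,s_e\ge j^p\theta}x_e.$$
Since $\int_0^\infty N_b\,d\theta=b^{-p}\,\mathsf{SC}(x)$ and $\int_0^\infty W\,d\theta=\mathsf{SC}(o)$, it suffices to prove $N_b\le(b+2)W$.

Every base has at least $r_j$ elements in $E_j$, so $o(E_j)\ge nr_j$. Lemma 1(a) gives $N_j\le nr_j$.

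A cheap $e\in E_j$ satisfies $c_e(x_e+1)>j^pc_e(o_e)\ge c_e(jo_e)$, and therefore
$$x_e\ge j\,o_e.\tag{11}$$
In particular $x_e\ge j$, so (1) yields $s_e\ge(j^2/(j+1))^p\theta\ge(j-1)^p\theta$. Consequently, for $j\ge2$,
$$nr_j\le o(E_j)\le W+N_{j-1}/j\le W+nr_{j-1}/j.\tag{12}$$

Suppose first that $j_0!\,r_{j_0}<b!$ for some $j_0\in\{1,2\}$. Multiply (12) by $j!$ and sum over $j_0<j\le b$. Since $\sum_{j\le b}j!\le2\,b!$, we get $N_b\le nr_b\le2W+n$. If $n\le bW$, we are done. If $n>bW$, then (12) gives $jr_j<1+r_{j-1}$, and hence $jr_j\le r_{j-1}$, for $2\le j\le b$. It follows that $b!\,r_b\le j_0!\,r_{j_0}<b!$, so $N_b=0$.

Otherwise, the hypothesis on $b$ implies that $r_1=r$ or $r_2>k$. We claim that $x(E_1)\le o(E_1)$. If $r_1=r$, this holds because $o(E_1)=nr$. If $r_2>k$, every $B_i$ has more than $k$ elements in $E_2$, and they satisfy $s_e\ge2^{-p}h_e\ge\theta$. By Lemma 1(b), all resources outside $E_1$ have $x_e=n\ge o_e$, which proves the claim.

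Applying (11) with $j=1$ and $j=2$ now gives
$$x(E_1)\le o(E_1)\le W+x(E_1)-N_2/2.$$
Hence $N_b\le N_2\le2W$. ∎

**Theorem 4.** *For every integer $b\ge3$ there is a matroid of rank $r\le3\,(2b-3)!!$ on which, for all $p$, the PoA with costs in $\mathscr P_p$ is at least $b^p/(2r)$. For $b=3$ it is a paving matroid of rank $7$.*

*Proof.* Let $t_{-1}=t_b=0$, $t_{b-1}=1$, and $t_{a-1}=(2a-1)t_a$ for $1\le a\le b-1$. Put $r=t_0+\dots+t_{b-1}$, so that $r\le3t_0=3(2b-3)!!$. Take $n=2\,b!$ players.

The resources form layers $L_0,\dots,L_b$. Layer $L_0$ has $t_0$ resources of constant cost $1$. For $a\ge1$, layer $L_a$ has $n(t_{a-1}+t_a)/(2a)$ resources of cost $y^p$. A set $I$ is independent if
$$|I\cap(L_0\cup\dots\cup L_a)|\le t_0+\dots+t_a\qquad(0\le a\le b).\tag{13}$$
This defines a laminar matroid.

Call half of the players even and half odd. Each player takes $t_{a-1}+t_a$ resources from every layer $L_a$ of her parity. For $a\ge1$, these are shared in groups of $a$ players. Each strategy is then a base of size $r$, and makes (13) tight at every index of its parity.

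A player cannot exchange a resource of $L_a$ for one in a layer of index at most $a-2$, because constraint $a-2$ is tight. A resource in a layer $a'\ge a-1$ has entry cost $(a'+1)^p\ge a^p$. Resources of $L_0$ already have the least possible cost. So (2) holds, and this equilibrium costs at least $nb^p/2$.

For $1\le a\le b-1$ we have $|L_a|=nt_a$. Each player can therefore take $L_0$ and $t_a$ private resources from each of these layers, at a total cost of $nr$.

For $b=3$ we have $(t_0,t_1,t_2)=(3,3,1)$. Constraint $0$ is vacuous, so every set of at most six elements is independent. ∎

**Corollary 1.** *For costs in $\mathscr P_p$:*

*(a) the PoA of symmetric paving matroid games lies between $3^p/14$ and $5\cdot3^p$;*

*(b) if $\Pi(r,p)$ is the PoA over all matroids of rank $r$, then the lower and upper limits of $\Pi(r,p)^{1/p}$ as $p\to\infty$ are both $(1+o(1))\ln r/\ln\ln r$ as $r\to\infty$.*

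*Proof.* Part (a) is the case $b=3$ of Theorems 3 and 4. For (b), note that $\ln b!$ and $\ln(2b-3)!!$ are both asymptotic to $b\ln b$. The matroid of Theorem 4 can be extended to any larger rank by adding coloops of zero cost. ∎

## 6. Paving Matroids with Affine Costs

For $p=1$ the constants in Corollary 1 are too coarse, and a separate argument is needed.

**Theorem 5.** *The PoA of symmetric paving matroid congestion games with affine costs is greater than $1.5014$ and at most $8/5$.*

*Proof.* The upper bound is proved in Appendix A. The lower bound is given by Example 1. ∎

**Example 1.** Take $41$ players and the following resources.

| Kind | Number | Cost function | $x_e$ | $o_e$ |
|---|---|---|---|---|
| 1 | 1 | $1$ | 15 | 41 |
| 2 | 78 | $y$ | 1 | 1 |
| 3 | 2 | $2y/5$ | 5 | 2 |
| 4 | 30 | $2y$ | 1 | 1 |
| 5 | 1 | $4y/31$ | 31 | 11 |

Let $H$ consist of kinds 1–3. The bases are the four-element sets not contained in $H$, so the matroid is paving. Consider the profile in which:

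- five players use all resources of kinds 1, 3, and 5, and pay $9$;
- ten players use kind 1 and three private resources of kind 4, and pay $7$;
- twenty-six players use three private resources of kind 2 and the resource of kind 5, and pay $7$.

The entry cost is $1$ for kind 1, at least $2$ elsewhere in $H$, and at least $4$ outside $H$. Every user of kind 3 or 4 already uses kind 1. No user of kind 5 can exchange it for an element of $H$. Thus (2) holds, and $\mathsf{SC}(x)=297$.

The loads $o$ are realized by giving each player the resource of kind 1, two other resources in $H$, and one resource outside $H$. Then $\mathsf{SC}(o)=179+16/5+484/31$, and the ratio is $46035/30661>1.5014$.

## 7. Conclusions and Perspectives

For uniform matroids, two populations play the role that Pigou's network plays in nonatomic games: they determine the PoA for every class of costs containing the constants. For polynomial costs, the base of the exponential growth is $2$ for uniform matroids, $3$ for paving matroids, and about $\ln r/\ln\ln r$ in rank $r$.

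The exact value for affine costs on paving matroids remains open, as does the leading constant in Corollary 1(a). The proof in Appendix A uses two prices, and Example 1 has three populations. This suggests looking for an analogue of Theorem 1 with three populations. Our arguments rely on the exchange condition (2) and do not cover mixed equilibria.

## Appendix A. Paving Matroids with Affine Costs – Proof of the Upper Bound

Throughout, $\rho=8/5$.

**Step 1: A linear relaxation.** For a used resource $e\notin U$, put $z_e=o_e/x_e$ and
$$\tilde q_e=\begin{cases}s_ez_e^2,&z_e\le\frac12,\\[2pt] s_e\big(z_e-\frac14\big)+\frac12(h_e-s_e)\big(z_e-\frac12\big),&z_e>\frac12.\end{cases}$$
We have $o_ec_e(o_e)\ge x_es_ez_e^2\ge x_e\tilde q_e$. For the second inequality, note that $z_e>1/2$ implies $z_e-1/2\ge1/(2x_e)$, whereas $h_e-s_e\le s_e/x_e$. Together with (3), this bounds $\mathsf{SC}(x)-\rho\,\mathsf{SC}(o)$ by
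$$\Lambda(s,h)=\sum_{e\in U}(x_e-\rho o_e)h_e+\sum_{e\notin U,\ x_e\ge1}x_e(s_e-\rho\tilde q_e).$$
With the two profiles fixed, $\Lambda$ is linear in $(s,h)$.

Let $\xi$ be uniform on $(1,2)$. For $y\in[2^j,2^{j+1})$ with $j\in\mathbb Z$, set $R(y)=2^{j+1}$ if $y\ge\xi2^j$, and $R(y)=2^j$ otherwise. Set $R(0)=0$. The map $R$ is nondecreasing, $R(2y)=2R(y)$, and $\mathsf E[R(y)]=y$. Applying $R$ to all $s_e$ and $h_e$ thus preserves (2), the inequalities $s_e\le h_e\le2s_e$, and the expected value of $\Lambda$.

It therefore suffices to prove $\Lambda\le0$ when all $s_e,h_e$ are zero or powers of two, (2) holds, and $h_e\in\{s_e,2s_e\}$ for every used resource. Lemma 1 still applies.

**Step 2: Gains.** For a used resource and a price $\pi\ge0$, set $g_e(\pi)=-\frac35h_e$ if $e\in U$, and $g_e(\pi)=s_e-\rho\tilde q_e-\pi(1-z_e)$ otherwise. Define
$$P(y)=1-y+\frac{5y^2}{32},\qquad A(y)=\max\Big\{-\frac3{10},\ \frac3{10}-\frac y2\Big\}.$$
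On $[4/5,8/5]$ we have $A<0$ and $A\le P$. For $y$ in this interval and $\theta>0$, we claim that
$$\begin{aligned}
s_e=\theta&\ \Longrightarrow\ g_e(\theta y)\le\theta P(y),\\
(s_e,h_e)=(\theta/2,\theta)&\ \Longrightarrow\ g_e(\theta y)\le\theta A(y).
\end{aligned}\tag{14}$$

By scaling, let $\theta=1$. For $e\in U$ the gain is at most $-3/5$, so both bounds hold. Let $e\notin U$ and $z=z_e$.

In the first case, the gain for $z\le1/2$ is $1-y+yz-\frac85z^2\le P(y)$. For $z\ge1/2$ it is at most $1-\frac85(z-\frac14)-y(1-z)$, which is largest at $z=1/2$. In the second case, the gain increases with $z$ on $[0,1/2]$ and is affine on $[1/2,1]$. Its values at $1/2$ and $1$ are the two terms that define $A$. This proves (14).

Since $P(8/5)<0$, it also follows that
$$g_e(\pi)\le0\quad\text{whenever }\pi\ge\rho s_e.\tag{15}$$

**Step 3: Structure of the equilibrium.** Let $d$ and $D$ be the least $\theta\ge0$ for which $\{f:h_f\le\theta\}$ has rank at least $r-1$ and $r$, respectively. If $d=D$, put $H=E$. If $d<D$, let $H$ be the hyperplane spanned by $\{f:h_f\le d\}$. Every $f\notin H$ then has $h_f\ge D$.

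By Lemma 1(a), all used resources have $s_e\le D$. Moreover, if $B_i$ contains a resource with $s_e>d$, then its other elements span $H$, so this resource is its only element outside $H$. In particular, used resources in $H$ have $s_e\le d$.

Assign the price $\pi_e=\mu$ in $H$ and $\pi_e=\nu\ge\mu$ outside $H$, with $\nu=\mu$ if $d=D$. When $d<D$, we have $o(E\setminus H)\ge n$. In either case, (3) gives $\Lambda\le\sum_i\Phi_i$, where
$$\Phi_i=\sum_{e\in B_i}g_e(\pi_e)+\sum_{e\in U\setminus B_i}(\pi_e-\rho h_e)^++(\nu-\mu)\big(|B_i\setminus H|-1\big).$$

If $d=0$, take $\mu=0$ and $\nu=\rho D$. The first sum is nonpositive by (15), and the second vanishes. Each player has $r-1$ resources with $s_e=h_e=0$, so the last term vanishes too. Thus $\Lambda\le0$.

From now on, scale the costs so that $d=1$. The set $L=\{f:h_f<1\}\subseteq H$ has rank at most $r-2$. Since $M$ is paving, $|L|\le r-2$. Put
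$$\ell=|L\cap U|,\qquad m=r-1-|L|\ge1.$$
Each base $B_i$ has at least two elements outside $L$, and these have $s_e\ge1/2$. By Lemma 1(b), a resource with $h_f<1/2$ is used by everyone and so is not in $U$. Hence all resources of $L\cap U$ have $h_e=1/2$.

We shall choose $\mu$ and $\nu/D$ in $[4/5,8/5]$. By (14) and (15), the contributions to $\Phi_i$ are then as follows.

- A resource in $L\cap U$ contributes $-3/10$ if it is in $B_i$, and $\mu-4/5$ otherwise. No other resource outside $B_i$ contributes.
- A resource of $B_i$ in $L\setminus U$ contributes at most $0$.
- A resource of $B_i$ in $H\setminus L$ contributes at most $P(\mu)$, and at most $A(\mu)$ if $s_e=1/2$.
- A resource of $B_i$ outside $H$ has $s_e\in\{D/2,D\}$ and contributes at most $D\,P(\nu/D)$.

Consider a player with at most one resource outside $H$. Single out that resource if $D\ge2$, and her costliest resource outside $L$ if $D=1$. In both cases it contributes at most $D\,P(\nu/D)$. If $L\subseteq B_i$, then
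$$\Phi_i\le-\tfrac3{10}\ell+mP(\mu)+D\,P(\nu/D).\tag{16}$$
If $L\not\subseteq B_i$, then Lemma 1(b) shows that her other $r-1$ resources have $s_e\le1/2$. At least $\ell+m$ of them are not in $L\setminus U$, and each of these contributes at most $A(\mu)<0$. So
$$\Phi_i\le\ell\big(\mu-\tfrac45\big)+(\ell+m)A(\mu)+D\,P(\nu/D).\tag{17}$$

Next consider a player with $j\ge2$ resources outside $H$. All her current costs are at most $1$. Hence $D=2$, and these $j$ resources have $(s_e,h_e)=(1,2)$. Lemma 1(b) gives $L\subseteq B_i$, so $j\le m+1$ and
$$\Phi_i\le-\tfrac3{10}\ell+(m+1-j)P(\mu)+2jA(\nu/2)+(j-1)(\nu-\mu).\tag{18}$$
This bound is affine in $j$, and at $j=1$ it is at most the right side of (16). It remains to control it at $j=m+1$.

**Step 4: Choice of prices.** For each $(\ell,m)$ we give a pair $(\mu,\nu_0)$ such that
$$Q:=2P(\nu_0/2)\ge\max\{P(\mu),0\}$$
and the following three quantities are nonpositive:
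$$\begin{aligned}
T_1&=-\tfrac3{10}\ell+mP(\mu)+Q,\\
T_2&=\ell\big(\mu-\tfrac45\big)+(\ell+m)A(\mu)+Q,\\
T_3&=-\tfrac3{10}\ell+2(m+1)A(\nu_0/2)+m(\nu_0-\mu).
\end{aligned}$$
Set $\nu=\mu$ if $D=1$, $\nu=\nu_0$ if $D=2$, and $\nu=\rho D$ if $D\ge4$. Then $D\,P(\nu/D)\le Q$ in all cases, and (16)–(18) give $\Phi_i\le0$ for every player.

The table lists the pairs, with upper bounds on $T_1,T_2,T_3$. Each bound is nonpositive on the stated range.

| Range of $(\ell,m)$ | $\mu$ | $\nu_0$ | $T_1\le$ | $T_2\le$ | $T_3\le$ |
|---|---|---|---|---|---|
| $3m\le\ell$ | 1 | 2.2 | $.157m+.179-.3\ell$ | $.179-.2m$ | $.7m-.5-.3\ell$ |
| $1\le\ell<3m$, $\ 2m\le\ell+2$ | 1.2 | 2.4 | $.025m+.05-.3\ell$ | $.1\ell-.3m+.05$ | $.6m-.6-.3\ell$ |
| $\ell\ge3$, $\ \ell+3\le2m\le2\ell+2$ | 1.2 | 1.6 | $.025m+.6-.3\ell$ | $.1\ell-.3m+.6$ | $.2m-.2-.3\ell$ |
| $\ell\ge2$, $\ m\ge\ell+2$ | 1.4 | 1.6 | $.6-.3\ell$ | $.3\ell-.3m+.6$ | $-.2$ |
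| $(1,2)$ and $(2,3)$ | 1.4 | 2.1 | $.245-.3\ell$ | $.3\ell-.3m+.245$ | $.25m-.45-.3\ell$ |
| $\ell\le1$, $\ m\ge\ell+2$ | 1.6 | 2 | $.313-.2m$ | $.5\ell-.3m+.313$ | $-.4$ |
| $(0,1)$ | 1.6 | 2.4 | $-.15$ | $-.25$ | $-.4$ |

For $\mu=1,\,1.2,\,1.4,\,1.6$, the values of $P(\mu)$ are $5/32,\ 1/40,\ -3/32,\ -1/5$. For $\nu_0=1.6,\,2,\,2.1,\,2.2,\,2.4$, the values of $Q$ are $3/5,\ 5/16,\ 313/1280,\ 57/320,\ 1/20$. So the condition on $Q$ holds in every row.

Rows 1–4 cover $\ell\ge3$. Rows 2, 4, and 5 cover $\ell=2$. Rows 2, 5, and 6 cover $\ell=1$, and rows 6 and 7 cover $\ell=0$. Hence $\Lambda\le0$ in all cases. ∎

## Appendix B. List of Symbols

| Symbol | Meaning |
|---|---|
| $B_i$ | base chosen by player $i$ at equilibrium |
| $g_\omega,\ g_e$ | gain of a mode, and of a resource |
| $h_e,\ s_e$ | entry cost and current cost of $e$ |
| $n,\ r$ | number of players and rank |
| $\mathscr P_p$ | polynomials of degree at most $p$ with nonnegative coefficients |
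| $U$ | underloaded resources |
| $x,\ o$ | equilibrium loads and comparison loads |
| $\eta,\ \beta$ | parameters of a configuration, see (4) |
| $\mu,\ \nu$ | prices |
| $\rho(\mathscr C),\ \rho_p$ | PoA of uniform matroid games with costs in $\mathscr C$, and in $\mathscr P_p$ |
| $\Phi_i$ | excess cost assigned to player $i$ |
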